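\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\mathsf{T}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lmin}{\lambda_{\min}}

\title{Escaping Saddle Points with Momentum:\\ Polynomial Time without Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomly initialized gradient descent avoids strict saddle points, but it can take a time exponential in the dimension $n$ to do so. The known general remedies inject noise or compute curvature. We prove that momentum alone is enough. A heavy-ball method with a fixed step size and a friction proportional to the speed, started from a random position and momentum, finds a second-order stationary point in polynomially many iterations on smooth functions that satisfy a \L{}ojasiewicz inequality. On Morse functions it reaches a local minimum in $\tilde O(n)$ iterations, up to a polynomial in the initial energy and the nondegeneracy constant. Polyak's original method, suitably tuned, is also polynomial when the number of critical values is. The reason is symplectic: a weakly damped Hamiltonian scheme contracts volume too slowly to steer a random initial state onto the stable manifold of a saddle. Conversely, we give a Morse function on which both methods are polynomial, whereas gradient descent, and Nesterov's method with any momentum rule, need $e^{\Omega(n)}$ iterations.
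\end{abstract}

\section{Introduction}
The objective functions of machine learning are usually nonconvex, and many of their critical points are saddles. Gradient descent avoids strict saddles from almost every starting point \citep{Lee}, but this statement says nothing about time. \citet{Du} constructed a smooth function of $n$ variables on which randomly initialized gradient descent needs $e^{\Omega(n)}$ iterations. The standard response has been to perturb the iterates with fresh noise.

It is natural to ask whether momentum changes the picture. \citet{MJ} study momentum-based algorithms as damped mechanical systems. They show that the curvature at a local minimum determines the asymptotic rate, and that the rest of the landscape only affects a multiplicative constant. They leave open how this constant depends on $n$, and cite the example of \citet{Du} as an indication that the dependence is exponential.

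This article shows that the exponential slowdown can be avoided, and that the symplectic structure of the dynamics is what avoids it. After the smoothness constants are normalized, our main algorithm reads
\begin{equation}\label{eq:intro}
q_{k+1}=q_k+b_k(q_k-q_{k-1})-\frac{1+b_k}{8}\nabla f(q_k),\qquad b_k=\frac{1}{1+|p_k|},
\end{equation}
where $p_k=2(q_k-q_{k-1})-\nabla f(q_k)/4$ is the current momentum. It uses one gradient per iteration and has no tuning parameters, restarts, or curvature tests. Randomness enters once, through an arbitrarily small perturbation of the initial state. The results are as follows.
\begin{itemize}
\item Suppose that $f$ is smooth and satisfies a \L{}ojasiewicz inequality with any fixed exponent. Then, with high probability, most iterates of \eqref{eq:intro} are approximate second-order stationary points after polynomially many steps (Proposition~\ref{prop:main}). On Morse functions, the iterates are captured by a local minimum after a number of steps that is nearly linear in $n$, whatever the number of saddles (Corollary~\ref{cor:morse}).

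\item The unmodified heavy-ball method of \citet{Polyak}, with a suitable constant step size and momentum, also runs in polynomial time. Here the polynomial involves the number of distinct critical values (Proposition~\ref{prop:hb}).

\item There is a Morse function on which these two methods are polynomial, whereas gradient descent needs $2^{n-1}$ iterations. On the same function, Nesterov's method with a fixed step size needs $e^{\Omega(n)}$ iterations under every momentum rule (Proposition~\ref{prop:lower}). The gain is therefore exponential.

\item The mechanism is Liouville's theorem. The states that linger near a saddle for $D$ steps fill a volume that is exponentially small in $D$. A random initial state is likely to enter this set only if the algorithm has already contracted volume by a comparable factor. Gradient descent can do so at a constant rate per step. In \eqref{eq:intro}, the logarithm of the contraction is at most $n+1$ times the accumulated speed, which grows slowly.
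\end{itemize}

\noindent\emph{Related work:} Momentum methods are known to avoid strict saddles almost surely \citep{ONeill,Sun}, and their behavior near a single saddle has been analyzed by \citet{ONeill} and \citet{Dixit}. These results do not bound the total running time, since they do not control how close to a stable manifold the iterates arrive. Global polynomial bounds are available for methods that add noise \citep{Ge,Jin17,Jin18} or use second derivatives \citep{NP}, and for gradient descent on particular models \citep{Chen,Gilboa}. To our knowledge, no such bound on a general nonconvex class was known for a momentum iteration whose only randomness is its initial state. Perturbed methods retain a better, polylogarithmic, dependence on $n$.

Symplectic schemes were proposed for optimization by \citet{Betancourt}, \citet{Franca}, and \citet{MJ}, chiefly because they nearly conserve energy. For smooth strongly convex functions this does not give worst-case acceleration. No tuning of the heavy-ball method accelerates \citep{GTD}, and within the two-step family the gradient must be extrapolated by about half a step or more \citep{PT}. Our results show that the ranking is reversed at saddle points, where Nesterov's extrapolation leads to exponential time.

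We borrow several ideas. That the stuck region near a saddle is thin in one direction is due to \citet{Jin17}, who apply it immediately after each perturbation. We apply it at arbitrary times and over very long windows, using a discrete version of the logarithmic convexity method of \citet{AN}. The modified energy of the St\"ormer--Verlet scheme is classical \citep{HLW}, and \citet{Orvieto} uses the same identity to analyze the heavy-ball method on strongly convex functions. Bounding the length of trajectories by a \L{}ojasiewicz inequality is standard \citep{Loj,Absil}. Nonlinear friction is studied in that setting by \citet{Chergui}, and \citet{Ushiyama} control the velocity to find first-order stationary points. Our hard function combines the contraction mechanism of \citet{Du} with a chain coupling in the manner of \citet{Carmon}.

\medskip
\noindent\emph{Outline:} Section~\ref{sec:weak} treats weakly damped dynamics. It introduces the two algorithms as Examples 1 and 2, proves a general bound on the time spent near saddles in Section~\ref{sec:escape}, and then applies this bound to each example. Section~\ref{sec:lin} proves the exponential lower bound for linearly convergent methods. Section~\ref{sec:concl} concludes. Two technical arguments are deferred to the appendices.

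\section{The Weakly Damped Case}\label{sec:weak}

\subsection{Introduction}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The letters $c$ and $C$ denote positive absolute constants whose values may change from line to line, and $O(\cdot)$ hides absolute constants only.

\begin{assumption}\label{ass:smooth}
The function $f:\R^n\to\R$ is twice differentiable and has a finite infimum $f^*$. Moreover, $\|\nabla^2f(x)\|\le1$ and $\|\nabla^2f(x)-\nabla^2f(y)\|\le|x-y|$ for all $x,y$.
\end{assumption}

If the gradient and the Hessian have Lipschitz constants $L$ and $\rho$, then $x\mapsto\rho^2L^{-3}f(Lx/\rho)$ has this form. Assumption~\ref{ass:smooth} implies $|\nabla f|^2\le2(f-f^*)$, as well as the error bound for the trapezoidal rule,
\begin{equation}\label{eq:trap}
\Big|f(x+d)-f(x)-\tfrac12\big(\nabla f(x)+\nabla f(x+d)\big)\T d\Big|\le\min\Big\{\frac{|d|^2}{4},\frac{|d|^3}{12}\Big\}.
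\end{equation}
Indeed, the expression on the left equals $\big|\int_0^1(\frac12-t)\,d\T\nabla^2f(x+td)\,d\,\mathrm{d}t\big|$.

The second assumption is a \L{}ojasiewicz inequality with exponent $1/(2-\nu)$.

\begin{assumption}\label{ass:loj}
There are $\gamma\in(0,1]$, $A\ge1$, and $\nu\in[0,1)$ such that every connected component $U$ of $\{x:|\nabla f(x)|<\gamma\}$ has a value $c_U$ with
\[
|f(x)-c_U|\le A|\nabla f(x)|^{2-\nu},\qquad \forall x\in U.
\]
\end{assumption}

By \citet{Loj} and compactness, this holds for some constants whenever $f$ is analytic and $|\nabla f|$ is bounded away from zero outside a compact set. It also holds, with explicit constants, for functions with nondegenerate critical points. The following quantitative notion is a variant of that of \citet{Mei}.

\begin{definition}
For $\mu\in(0,1]$, the function $f$ is \emph{$\mu$-Morse} if all eigenvalues of $\nabla^2f(x)$ have modulus at least $\mu$ whenever $|\nabla f(x)|\le\mu^2/8$.
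\end{definition}

Appendix~\ref{app:morse} shows that a $\mu$-Morse function satisfies Assumption~\ref{ass:loj} with $\gamma=\mu^2/8$, $A=2/\mu$, and $\nu=0$, and that each $c_U$ is a critical value.

The state of an algorithm is a position and a momentum, $z=(q,p)$. Its energy is $H(q,p)=f(q)-f^*+|p|^2/2$.

\begin{assumption}\label{ass:init}
There are $\sigma\in(0,1]$ and $\Delta>0$ such that the initial state $z_0$ has a density bounded by $\sigma^{-2n}$, whose support has diameter at most $1/\sigma$ and lies in $\{H\le\Delta\}$.
\end{assumption}

For example, $z_0$ may be uniform on a small cube around $(\bar q,0)$. Our bounds depend on $\sigma$ only through $\log(1/\sigma)$.

\begin{definition}
For $\epsilon,\lambda\in(0,1]$, a point $q$ is \emph{$(\epsilon,\lambda)$-stationary} if $|\nabla f(q)|\le\epsilon$ and $\lmin(\nabla^2f(q))\ge-\lambda$. A state $(q,p)$ is $(\epsilon,\lambda)$-stationary if, in addition, $|p|\le\epsilon$.
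\end{definition}

We consider algorithms that apply a friction map $F$ to the momentum and then take a St\"ormer--Verlet step of size $h\in(0,1/2]$. With $g_k:=\nabla f(q_k)$,
\begin{equation}\label{eq:scheme}
\hat p_k=F(p_k)-\frac h2g_k,\qquad q_{k+1}=q_k+h\hat p_k,\qquad p_{k+1}=\hat p_k-\frac h2g_{k+1}.
\end{equation}
In both examples, $F$ is injective and continuously differentiable, and $|F(p)|\le|p|$. The Verlet step is a composition of three shears. Hence the map $\Phi:z_k\mapsto z_{k+1}$ is injective, and
\begin{equation}\label{eq:liouville}
\det D\Phi(q,p)=\det DF(p).
\end{equation}

Set $w_k:=\max\{|p_k|,|p_{k+1}|\}$. Averaging the first and last equations of \eqref{eq:scheme} gives $\hat p_k=(F(p_k)+p_{k+1})/2+h(g_{k+1}-g_k)/4$. Since $|g_{k+1}-g_k|\le h|\hat p_k|$, it follows that
\begin{equation}\label{eq:speed}
|\hat p_k|\le\tfrac{16}{15}w_k,\qquad |q_{k+1}-q_k|\le\tfrac{16}{15}hw_k .
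\end{equation}
Next, let $E:=H-h^2|\nabla f|^2/8$ be the modified energy, and let $R_k:=(|p_k|^2-|F(p_k)|^2)/2$ be the energy removed by friction. Substituting $F(p_k)=\hat p_k+hg_k/2$ and $p_{k+1}=\hat p_k-hg_{k+1}/2$ yields
\[
E(z_{k+1})-E(z_k)=-R_k+f(q_{k+1})-f(q_k)-\tfrac12(g_k+g_{k+1})\T(q_{k+1}-q_k).
\]
By \eqref{eq:trap}, the quantity $V_k:=E(z_k)-R_k/2$ therefore satisfies
\begin{equation}\label{eq:V}
V_{k+1}-V_k\le-\frac{R_k+R_{k+1}}{2}+\min\Big\{\frac{|q_{k+1}-q_k|^2}{4},\frac{|q_{k+1}-q_k|^3}{12}\Big\}.
\end{equation}
Since $0\le R_k\le|p_k|^2/2$, we also have
\begin{equation}\label{eq:Vbounds}
\tfrac12H(z_k)\le V_k\le H(z_k),\qquad |V_k+f^*-f(q_k)|\le\tfrac12\big(|p_k|^2+|g_k|^2\big).
\end{equation}

\subsection{Example 1}
The first example uses
\[
h=\frac12,\qquad F(p)=\frac{p}{1+|p|}.
\]
This friction map is the unit-time flow of the quadratic drag $\dot p=-|p|p$. Eliminating the momentum gives \eqref{eq:intro}. The matrix $DF(p)$ is symmetric. It has the eigenvalue $(1+|p|)^{-2}$ along $p$ and the eigenvalue $(1+|p|)^{-1}$ in the other directions. Thus
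\begin{equation}\label{eq:DF}
\det DF(p)\ge e^{-(n+1)|p|},\qquad \|DF(p)-I\|\le2|p|.
\end{equation}

We have $R_k\ge|p_k|^3/(2+2|p_k|)\ge\min\{|p_k|^2,|p_k|^3\}/4$. By \eqref{eq:speed}, the last term of \eqref{eq:V} is at most $\frac{16}{225}\min\{w_k^2,w_k^3\}$. Consequently,
\begin{equation}\label{eq:desc1}
V_{k+1}\le V_k-\tfrac1{20}\min\{w_k^2,w_k^3\}.
\end{equation}
Finally, $g_k=4(F(p_k)-\hat p_k)$ and \eqref{eq:speed} imply
\begin{equation}\label{eq:grad1}
|\nabla f|\le9w_k\quad\text{on the segment }[q_k,q_{k+1}].
\end{equation}

\subsection{Example 2}
The second example uses linear friction,
\[
F(p)=\beta p,\qquad \beta=1-h^2 .
\]
The positions then follow the classical heavy-ball method,
\[
q_{k+1}=q_k+\beta(q_k-q_{k-1})-\frac{h^2(1+\beta)}{2}\nabla f(q_k),
\]
and $\det D\Phi=\beta^n\ge e^{-2nh^2}$.

Here $R_k\ge\frac78h^2|p_k|^2$, so \eqref{eq:speed} and \eqref{eq:V} give $V_{k+1}\le V_k-\frac3{20}h^2w_k^2$. To account for the gradient as well, we use
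\[
p_{k+1}-p_k=-hg_k-h^2p_k-\tfrac h2(g_{k+1}-g_k).
\]
Together with \eqref{eq:speed}, this yields
\[
g_{k+1}\T p_{k+1}-g_k\T p_k\le\tfrac{16}{15}hw_k^2-h|g_k|^2+2h^2|g_k|w_k\le2hw_k^2-\tfrac h2|g_k|^2 .
\]
Define $\tilde V_k:=V_k+hg_k\T p_k/20$ and $\tilde w_k:=(w_k^2+|g_k|^2)^{1/2}$. Since $|g_k\T p_k|\le H(z_k)$, we obtain
\begin{equation}\label{eq:desc2}
\tilde V_{k+1}\le\tilde V_k-\frac{h^2}{40}\tilde w_k^2,\qquad 0\le\tilde V_k\le2\Delta,\qquad |\tilde V_k+f^*-f(q_k)|\le\tilde w_k^2 .
\end{equation}

In both examples $V_k$ is nonincreasing, so $|p_k|\le2\sqrt\Delta$ for all $k$.

\subsection{Characterizing the escape time}\label{sec:escape}
We measure the motion in step $k$ by
\[
\ell_k:=|q_{k+1}-q_k|+|p_k|\quad\text{in Example 1},\qquad \ell_k:=|q_{k+1}-q_k|\quad\text{in Example 2}.
\]
The next result says that the algorithm cannot remain nearly still, at a point of negative curvature, for longer than its past loss of volume allows. It does not use Assumption~\ref{ass:loj}.

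\begin{proposition}\label{prop:escape}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:init} hold, and let $\lambda,\delta\in(0,1]$. Consider Example 1, or Example 2 with $h\le\sqrt\lambda/6$. Suppose that, for all $k<K$ and all $z_0$ in the support of the initial distribution, $z_k$ lies in a fixed ball $\mathcal B\subset\R^{2n}$ of radius $R\ge1$ and $\det D\Phi^k(z_0)\ge e^{-n\Gamma}$, where $\Gamma\ge0$. Set
\begin{equation}\label{eq:D}
r:=c\lambda,\qquad D:=\bigg\lceil\frac{C}{h\sqrt\lambda}\Big(n\Gamma+n\log\frac{2R}{\sigma\lambda}+\log\frac K\delta\Big)\bigg\rceil
\end{equation}
for suitable absolute constants $c$ and $C$. Then, with probability at least $1-\delta$, every $k<K$ with $\lmin(\nabla^2f(q_k))\le-\lambda$ satisfies
\[
\ell_k+\ell_{k+1}+\dots+\ell_{k+D-1}>r .
\]
\end{proposition}

\begin{proof}
For $\bar x\in\R^n$, let $S(\bar x)$ be the closed set of states $(q,p)$ with $|q-\bar x|\le r$ whose trajectory satisfies $\ell_0+\dots+\ell_{D-1}\le r$. Suppose that $\lmin(\nabla^2f(\bar x))\le-\lambda/2$. Lemma~\ref{lem:thin} in Appendix~\ref{app:thin} then provides a direction in $\R^{2n}$ such that every line in this direction meets $S(\bar x)$ in a set of diameter at most $Ce^{-ch\sqrt\lambda D}$. By Fubini's theorem,
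\[
\operatorname{vol}\big(S(\bar x)\cap\mathcal B\big)\le C(2R)^{2n-1}e^{-ch\sqrt\lambda D}.
\]

Choose an $r$-net, with at most $(3R/r)^n$ points, of the projection of $\mathcal B$ onto the positions. Let $S$ be the union of the sets $S(\bar x)\cap\mathcal B$ over the net points with $\lmin(\nabla^2f(\bar x))\le-\lambda/2$. We may assume that $r\le\lambda/2$. Since the Hessian is $1$-Lipschitz, the conclusion can then fail at time $k$ only if $z_k\in S$. The map $\Phi^k$ is injective, so a change of variables gives
\[
\mathbb P(z_k\in S)\le\sigma^{-2n}e^{n\Gamma}\operatorname{vol}(S)\le C\Big(\frac{12R^3e^{\Gamma}}{r\sigma^2}\Big)^ne^{-ch\sqrt\lambda D}.
\]
This is at most $\delta/K$ if the constant in \eqref{eq:D} is large enough. A union bound over $k<K$ completes the proof.
\end{proof}

\subsection{Example 1}
We now state the main result of the article.

\begin{proposition}\label{prop:main}
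Let Assumptions~\ref{ass:smooth}--\ref{ass:init} hold, let $\epsilon,\lambda,\delta\in(0,1]$ and $K\ge2$, and set
\[
M:=A\Big(1+\frac{\Delta}{\gamma^3}\Big),\qquad \cL:=MK^{\nu/(1+\nu)}\log K .
\]
With probability at least $1-\delta$, all but at most
\begin{equation}\label{eq:main}
\frac{C\cL}{\lambda^{3/2}}\Big(n\cL+n\log\frac1{\sigma\lambda}+\log\frac1\delta\Big)+\frac{C\cL}{\epsilon}
\end{equation}
of the first $K$ states of Example 1 are $(\epsilon,\lambda)$-stationary. In particular, at least half of them are $(\epsilon,\lambda)$-stationary for some
\begin{equation}\label{eq:K}
K=\tilde O\bigg(\Big(\frac{nM^2}{\lambda^{3/2}}\Big)^{\frac{1+\nu}{1-\nu}}+\Big(\frac M\epsilon\Big)^{1+\nu}\bigg),
\end{equation}
where $\tilde O$ hides, for fixed $\nu$, a polynomial in $\log(2nM/(\epsilon\lambda\sigma\delta))$.
\end{proposition}

\begin{proof}
We first bound the length of the trajectory.

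\smallskip
\noindent\emph{Claim:} Every trajectory with $H(z_0)\le\Delta$ satisfies $\sum_{k<K}w_k\le C\cL$.

\smallskip
\noindent\emph{Proof of the claim:} Call step $k$ slow if $w_k<\gamma/9$, and fast otherwise. By \eqref{eq:Vbounds} and \eqref{eq:desc1},
\[
\sum_k\min\{w_k^2,w_k^3\}\le20\Delta .
\]
Hence there are at most $C\Delta/\gamma^3$ fast steps, and the sum of $w_k$ over them is at most $C\Delta/\gamma^2$. The slow steps thus form at most $1+C\Delta/\gamma^3$ runs of consecutive indices.

Fix one run. By \eqref{eq:grad1}, the polygonal path traced during the run stays in a single component $U$ of $\{|\nabla f|<\gamma\}$. Let $s\le1$, and consider the steps of the run with $s/2<w_k\le s$. For each of them, Assumption~\ref{ass:loj}, \eqref{eq:Vbounds}, and \eqref{eq:grad1} give
\[
|V_k+f^*-c_U|\le CAs^{2-\nu}.
\]
The sequence $V_k$ is nonincreasing, and each of these steps lowers it by at least $s^3/160$. There are therefore at most $CAs^{-1-\nu}$ of them, and the sum of $w_k$ over them is at most $CAs^{-\nu}$.

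We add these bounds over all runs and over the $O(\log K)$ values $s\in\{1,\frac12,\frac14,\dots\}$ with $s\ge K^{-1/(1+\nu)}$. The result is at most $C\cL$. The remaining slow steps have $w_k\le K^{-1/(1+\nu)}$ and contribute at most $K^{\nu/(1+\nu)}$. This proves the claim.

\smallskip
By the claim, \eqref{eq:liouville}, and \eqref{eq:DF}, Proposition~\ref{prop:escape} applies with $\Gamma=C\cL$ and $R=1/\sigma+C\cL$. It gives
\[
D\le\frac{C}{\sqrt\lambda}\Big(n\cL+n\log\frac1{\sigma\lambda}+\log\frac1\delta\Big).
\]
Assume that its conclusion holds. Each $k\le K-D$ with $\lmin(\nabla^2f(q_k))<-\lambda$ then starts a window of $D$ steps over which the sum of the $\ell_j$ exceeds $r$. Every step belongs to at most $D$ windows, and $\ell_j\le2w_j$. The number of $k<K$ with $\lmin(\nabla^2f(q_k))<-\lambda$ is thus at most
\[
D+\frac{2D}{r}\sum_{j<K}w_j\le\frac{CD\cL}{\lambda}.
\]
By \eqref{eq:grad1}, a state with $|g_k|>\epsilon$ or $|p_k|>\epsilon$ has $w_k>\epsilon/9$. The claim allows at most $C\cL/\epsilon$ such states. This proves \eqref{eq:main}. Since $2\nu/(1+\nu)<1$, requiring \eqref{eq:main} to be at most $K/2$ leads to \eqref{eq:K}.
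\end{proof}

For Morse functions, the result describes the entire tail of the trajectory.

\begin{corollary}\label{cor:morse}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:init} hold, and let $f$ be $\mu$-Morse. With probability at least $1-\delta$, the iterates of Example 1 converge to a local minimizer $x^*$, and $|q_k-x^*|\le\mu/4$ for all $k\ge K$, where
\[
K=\tilde O\big(n(1+\Delta)^2\mu^{-16}\big).
\]
\end{corollary}

The proof is given in Appendix~\ref{app:morse}.

\medskip
\noindent\emph{Remarks:}
\begin{itemize}
\item The algorithm does not depend on $n$, $\Delta$, $\epsilon$, $\lambda$, or the constants of Assumption~\ref{ass:loj}. The number of critical points plays no role. We have not tried to optimize the powers of $\gamma$ and $\mu$.
\item The choice of integrator is used twice. Volume preservation gives \eqref{eq:liouville}. The cubic energy error in \eqref{eq:V} lets a friction that vanishes at rest stabilize a step of fixed size.
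\item Assumption~\ref{ass:loj} is used only in the claim. The rest of the proof needs a trajectory length of $o(\sqrt K)$, whereas \eqref{eq:desc1} alone gives $O(K^{2/3})$ for fixed $\Delta$.
\end{itemize}

\subsection{Example 2}
With weak linear friction, a passage from one saddle to another may cost very little energy, so the number of passages can no longer be bounded as above. We count energy levels instead.

\begin{proposition}\label{prop:hb}
Let Assumptions~\ref{ass:smooth}--\ref{ass:init} hold with $\nu=0$, and suppose that the $c_U$ take at most $N$ distinct values. Let $\epsilon,\lambda,\delta\in(0,1]$, and choose
\[
h\le\frac{c_1\sqrt\lambda}{nN},\qquad K=\bigg\lceil\frac{C_1}{h^2}\Big(\frac{\Delta}{\gamma^2}+NA\,\Xi\Big)\bigg\rceil,\qquad \Xi:=\log\frac{AN(1+\Delta)}{h\gamma\epsilon\sigma\delta},
\]
for suitable absolute constants $c_1$ and $C_1$. With probability at least $1-\delta$, one of the first $K$ states of Example 2 is $(\epsilon,\lambda)$-stationary. For the largest admissible $h$, this takes $\tilde O\big(n^2N^2\lambda^{-1}(\Delta/\gamma^2+NA)\big)$ iterations.
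\end{proposition}

\begin{proof}
We take $c_1\le1/6$. If $\tilde w_k\le s<\gamma$, then \eqref{eq:desc2} and Assumption~\ref{ass:loj} place $\tilde V_k+f^*$ within $2As^2$ of one of the $N$ values. A step with $\tilde w_k>s/2$ lowers $\tilde V_k$ by at least $h^2s^2/160$. Hence at most $CNA/h^2$ steps have $s/2<\tilde w_k\le s$. Likewise, at most $C\Delta/(h\gamma)^2$ steps have $\tilde w_k>\gamma/2$.

Let $r$ be as in \eqref{eq:D}, and set
\[
s_*:=\min\Big\{\epsilon,\frac\gamma2,\frac{r}{26\sqrt{AK}}\Big\}.
\]
Summing over dyadic values of $s$, we find that the number of steps with $\tilde w_k>s_*$ is at most
\[
\frac{C}{h^2}\Big(\frac\Delta{\gamma^2}+NA\log\frac1{s_*}\Big).
\]
Since $\lambda\ge h^2$, both $\log K$ and $\log(1/s_*)$ are $O(\Xi+\log C_1)$. The count above is therefore at most $K/2$ if $C_1$ is large enough.

Thus at least $K/(2N)$ indices $k<K$ have $\tilde w_k\le s_*$ and place $\tilde V_k+f^*$ within $2As_*^2$ of one and the same value. Let $k$ be the first of them and $k'$ the last. Then $k'-k\ge K/(2N)-1$ and $\tilde V_k-\tilde V_{k'}\le4As_*^2$. By \eqref{eq:speed}, \eqref{eq:desc2}, and the Cauchy--Schwarz inequality,
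\[
\sum_{j=k}^{k'-1}\ell_j\le2\sqrt K\Big(\sum_{j=k}^{k'-1}h^2\tilde w_j^2\Big)^{1/2}\le2\sqrt{160AK}\,s_*\le r .
\]

Proposition~\ref{prop:escape} applies with $\Gamma=2h^2K$ and $R=1/\sigma+CK\sqrt\Delta$. Using $n/\sqrt\lambda\le c_1/(hN)$, we obtain
\[
D\le1+\frac{Cn}{h\sqrt\lambda}\big(h^2K+\Xi+\log C_1\big)\le1+\frac{Cc_1K}{N}.
\]
For small $c_1$ this gives $D\le k'-k$. Hence $\lmin(\nabla^2f(q_k))>-\lambda$ on the event of Proposition~\ref{prop:escape}. Since $\tilde w_k\le\epsilon$, the state $z_k$ is $(\epsilon,\lambda)$-stationary.
\end{proof}

\section{The Linearly Convergent Case}\label{sec:lin}
Both examples dissipate slowly near equilibria. We now show that faster dissipation leads to exponential time. Consider the iteration
\begin{equation}\label{eq:general}
x_{k+1}=x_k+\beta_k(x_k-x_{k-1})-\eta_k\nabla f\big(x_k+\tau_k(x_k-x_{k-1})\big),
\end{equation}
where $\beta_k,\eta_k,\tau_k\in[0,1]$ may be chosen by any rule. It includes gradient descent ($\beta_k=\tau_k=0$), the heavy-ball method ($\tau_k=0$), and Nesterov's method ($\tau_k=\beta_k$). In this section, superscripts denote coordinates.

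\subsection{A chain of saddle points}
Fix smooth even functions $P_0,P_1,\psi:\R\to\R$ with $P_0(0)=P_1(0)=0$ and the following properties on $[0,\infty)$.
\begin{itemize}
\item $P_1'(t)=-t$ on $[0,\frac12]$, $P_1'<0$ on $(0,5)$, and $P_1'(t)=t-5$ on $[4,\infty)$.
\item $P_0'(t)=t$ on $[0,\frac12]$, and the only zero of $P_0'$ in $(0,5)$ is a simple zero at $1$. Moreover, $P_0'\ge P_1'$, with equality on $[2,\infty)$.
\item $\psi$ is nondecreasing, with $\psi=0$ on $[0,2]$ and $\psi=1$ on $[3,\infty)$.
\end{itemize}
The origin is thus a minimum of $P_0$ and a maximum of $P_1$, and $P_0-P_1$ is nonnegative and bounded. With the convention $\psi(x^0):=1$, define
\begin{equation}\label{eq:hard}
f(x):=c_0\sum_{j=1}^n\Big[\big(1-\psi(x^{j-1})\big)P_0(x^j)+\psi(x^{j-1})P_1(x^j)\Big].
\end{equation}
Each coordinate is stable at zero until the previous coordinate has moved away.

\begin{lemma}\label{lem:hard}
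There are absolute constants $c_0\le1/2$ and $\mu$ for which the following statements hold for every $n$.
\begin{enumerate}
\item[(a)] The function \eqref{eq:hard} satisfies Assumption~\ref{ass:smooth}, is $\mu$-Morse, and has at most $(n+1)^3$ critical values. Moreover, $f-f^*\le Cn$ on $[-1,1]^n$.
\item[(b)] No point with $|x^n|\le1/2$ is $(\mu^2/8,\mu/2)$-stationary.
\item[(c)] If $|x^j|\le1/2$, then $\partial_jf(x)=c_0(1-2\psi(x^{j-1}))x^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
\frac{\partial_jf}{c_0}=\big(1-\psi(x^{j-1})\big)P_0'(x^j)+\psi(x^{j-1})P_1'(x^j)-\psi'(x^j)(P_0-P_1)(x^{j+1}),
\]
where the last term is absent for $j=n$. This gives (c). The Hessian of $f/c_0$ is tridiagonal, and its entries are bounded Lipschitz functions of at most three coordinates. Assumption~\ref{ass:smooth} therefore holds for a small $c_0$ that does not depend on $n$. Each summand of \eqref{eq:hard} is bounded below, and bounded on the unit cube, which gives $f-f^*\le Cn$ there.

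If $x^j\in[2,3]$, then $\partial_jf\le c_0P_0'(x^j)\le-c$, and a symmetric bound holds on $[-3,-2]$. Suppose that $|\nabla f(x)|$ is below a sufficiently small absolute constant. Then no coordinate lies in these intervals, so every $\psi(x^j)$ is locally constant and equal to $0$ or $1$. The Hessian is diagonal, and each $x^j$ is close to a critical point of the potential $P_0$ or $P_1$ that governs it. These critical points are nondegenerate and finite in number. Hence $f$ is $\mu$-Morse for some absolute $\mu\le c_0$. Every critical value has the form $c_0(m_1P_0(1)+m_2P_0(5)+m_3P_1(5))$ with integers $0\le m_i\le n$. This proves (a).

For (b), suppose that $|\nabla f(x)|\le\mu^2/8$ and $|x^n|\le1/2$. Let $j$ be the first index with $|x^j|\le2$. Then $\psi(x^{j-1})=1$, so $x^j$ is close to the only critical point of $P_1$ in $[-2,2]$, namely zero. Thus $\partial_j^2f(x)=-c_0<-\mu/2$.
\end{proof}

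\subsection{Characterizing the escape time}

\begin{proposition}\label{prop:lower}
Let \eqref{eq:general} be applied to the function \eqref{eq:hard}.
\begin{enumerate}
\item[(a)] Suppose that the sequence of coefficients used, when applied to the scalar quadratic $c_0t^2/2$, gives
\begin{equation}\label{eq:linconv}
\max\{|t_k|,|t_{k-1}|\}\le C_0e^{-\alpha k}\max\{|t_0|,|t_{-1}|\}
\end{equation}
for all $k\ge0$ and all initial values, where $C_0\ge1$ and $\alpha>0$. If all coordinates of $x_0$ and $x_{-1}$ have modulus at most $1/(36C_0)$, then no iterate $x_k$ with $k<(1+\alpha/2)^{n-1}$ is $(\mu^2/8,\mu/2)$-stationary.
\item[(b)] For gradient descent with arbitrary $\eta_k\in[0,1]$, the same conclusion holds for all $k<2^{n-1}$, provided that all coordinates of $x_0$ have modulus at most $1/18$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $m_k^j:=\max\{|x_k^j|,|x_{k-1}^j|\}$, and let $k_j\ge1$ be the first index, possibly infinite, with $m_k^j>1/6$. For $k<k_j$, the $j$th coordinate of the point where the gradient is evaluated has modulus at most $3m_k^j\le1/2$. Lemma~\ref{lem:hard}(c) then gives $m_{k+1}^j\le6m_k^j$.

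Let $j\ge2$. For $k<\min\{k_{j-1},k_j\}$, the same lemma shows that coordinate $j$ evolves exactly as on the quadratic $c_0t^2/2$. By \eqref{eq:linconv} and induction, $m_k^j\le e^{-\alpha k}/36$ for all $k\le k_{j-1}$. Growing from this size to more than $1/6$ takes at least $\alpha k_{j-1}/\log6$ further steps. Hence $k_j\ge(1+\alpha/2)k_{j-1}$, and $k_n\ge(1+\alpha/2)^{n-1}$. Lemma~\ref{lem:hard}(b) applies to all earlier iterates.

(b) Let $k_j$ be the first index with $|x_k^j|>1/6$, and put $s(k):=c_0\sum_{i<k}\eta_i\le k$. Before time $k_j$, coordinate $j$ grows by a factor of at most $e^{c_0\eta_k}$ per step. Before time $k_{j-1}$, it shrinks by a factor $1-c_0\eta_k\le e^{-c_0\eta_k}$. Thus $s(k_1)\ge\log3>1$ and $s(k_j)\ge2s(k_{j-1})$ whenever these times are finite. It follows that $k_n\ge2^{n-1}$.
\end{proof}

\subsection{Implications for optimization algorithms}
The lower bounds hold for every initialization in a cube whose size is independent of $n$, and hence for every random initialization in that cube.

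Consider Nesterov's method with a fixed step size $\eta\in(0,1]$. Put $\theta:=c_0\eta$ and $v_k:=t_k-t_{k-1}$. On the quadratic $c_0t^2/2$, we have $t_{k+1}=(1-\theta)(t_k+\beta_kv_k)$, and expanding the squares gives
\[
\theta t_{k+1}^2+(1-\theta)v_{k+1}^2=(1-\theta)\big(\theta t_k^2+(1-\theta)\beta_k^2v_k^2\big).
\]
Thus \eqref{eq:linconv} holds with $\alpha=\theta/2$ and $C_0=O(\theta^{-1/2})$ for every sequence $\beta_k\in[0,1]$. Nesterov's method therefore needs $e^{\Omega(n)}$ iterations under any momentum schedule, with or without restarts. This remains true if it adopts the speed-dependent momentum of Example 1.

The heavy-ball method with constants $\beta<1$ and $\eta\in(0,1]$ that do not depend on $n$ also satisfies \eqref{eq:linconv}, because both roots of $\zeta^2-(1+\beta-\theta)\zeta+\beta$ lie inside the unit circle. It needs $e^{\Omega(n)}$ iterations as well.

In contrast, draw $z_0$ uniformly from a cube of constant size around the origin, so that $\Delta=O(n)$. By Lemma~\ref{lem:hard}(a) and Corollary~\ref{cor:morse}, Example 1 is captured by a local minimum of the same function after $\tilde O(n^3)$ iterations. By Proposition~\ref{prop:hb}, Example 2 also finds a second-order stationary point in polynomially many iterations.

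The exponential dependence anticipated by \citet{MJ} is therefore present for the methods \eqref{eq:general} whose linear rate $\alpha$ is independent of $n$. Polynomial time on \eqref{eq:hard} requires $\alpha=O(\log n/n)$, and Example 2 attains it with a rate that is inverse polynomial in $n$.

\section{Conclusions}\label{sec:concl}
We have shown that momentum can replace injected noise as a means of escaping saddle points in polynomial time, and that it can be exponentially faster than gradient descent. A weakly damped symplectic scheme retains enough of the randomness of its initial state to pass every saddle that it meets later. The strong contraction that produces a fast local rate can destroy this randomness.

Several questions remain open. Our best bound is linear in $n$, and we do not know whether the polylogarithmic dependence of perturbed methods is attainable. We have not shown that Assumption~\ref{ass:loj} is necessary, nor that Proposition~\ref{prop:hb} must depend on the number of critical values. Finally, the analysis assumes exact arithmetic and a random initial momentum. It does not cover trajectories that start exactly at rest.

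\appendix

\section{Proof of Proposition~\ref{prop:escape}}\label{app:thin}
The proof of the proposition used Lemma~\ref{lem:thin} below. The window length $D$ is large, and the Hessian need not have a spectral gap, so a Gr\"onwall estimate would be too weak. We use instead that the Hessian has small total variation along a short path.

\begin{lemma}\label{lem:logconvex}
Let $0<\omega\le1$ and $\Lambda\ge1+\omega$, and let $A_0,\dots,A_{D-1}$ be symmetric matrices. Suppose that $y_0=\Lambda y_{-1}\ne0$, that $A_0y_0=(\Lambda+\Lambda^{-1})y_0$, and that
\[
y_{k+1}+y_{k-1}=A_ky_k+\phi_k,\qquad |\phi_k|\le\varepsilon_k(|y_k|+|y_{k-1}|),\qquad 0\le k<D .
\]
If $\sum_k\varepsilon_k+\sum_k\|A_{k+1}-A_k\|\le\omega^2/48$, then $|y_{k+1}|\ge(1+\omega/2)|y_k|$ for all $k<D$.
\end{lemma}

\begin{proof}
Put $e_k:=|y_k|^2-y_{k+1}\T y_{k-1}$. Since $y_1=\Lambda y_0+\phi_0$, we have $e_0\le2\varepsilon_0|y_0|^2$. By the symmetry of the matrices,
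\begin{align*}
e_{k+1}-e_k&=y_{k+1}\T(y_{k+1}+y_{k-1})-y_k\T(y_{k+2}+y_k)\\
&=y_{k+1}\T(A_k-A_{k+1})y_k+y_{k+1}\T\phi_k-y_k\T\phi_{k+1}.
\end{align*}
Define $a_0:=2\varepsilon_0$ and $a_j:=\|A_j-A_{j-1}\|+2\varepsilon_{j-1}+2\varepsilon_j$ for $j\ge1$. Then $\sum_ja_j\le\omega^2/12$.

Let $\varrho_j:=|y_{j+1}|/|y_j|$, so that $\varrho_{-1}=\Lambda$. Assume inductively that $\varrho_j\ge1+\omega/2$ for all $j<k$. The norms $|y_j|$ then increase up to index $k$, and the identity above gives, for $0\le i\le k$,
\[
e_i\le\sum_{j=0}^ia_j|y_j|^2\le u_i|y_i|^2,\qquad u_i:=\sum_{j=0}^ia_j(1+\omega/2)^{j-i}.
\]
By the Cauchy--Schwarz inequality,
\[
\frac{\varrho_i}{\varrho_{i-1}}=\frac{|y_{i+1}||y_{i-1}|}{|y_i|^2}\ge1-\frac{e_i}{|y_i|^2}\ge1-u_i .
\]
Moreover, $\sum_iu_i\le(1+2/\omega)\,\omega^2/12\le\omega/4$. Multiplying these inequalities yields
\[
\varrho_k\ge(1+\omega)(1-\omega/4)\ge1+\omega/2,
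\]
which completes the induction.
\end{proof}

\begin{lemma}\label{lem:thin}
In the setting of Proposition~\ref{prop:escape}, let $r=c\lambda$ for a sufficiently small absolute constant $c$, and let $\omega:=h\sqrt{\lambda/2}$. Suppose that $\lmin(\nabla^2f(\bar x))\le-\lambda/2$. Then there is a direction in $\R^{2n}$ such that every line in this direction meets $S(\bar x)$ in a set of diameter at most $Ce^{-\omega D/16}$.
\end{lemma}

\begin{proof}
Set $\beta:=1$ in Example 1, so that the two examples can be treated together. Let $\bar J:=\nabla^2f(\bar x)$, and let $e$ be a unit vector with $\bar Je=-\bar\lambda e$, where $\lambda/2\le\bar\lambda\le1$. Define $\Lambda>1$ and $s$ by
\[
\Lambda+\frac1\Lambda=\frac{1+\beta}{\sqrt\beta}\Big(1+\frac{h^2\bar\lambda}{2}\Big),\qquad hs=1-\frac1{\Lambda\sqrt\beta}+\frac{h^2\bar\lambda}{2}.
\]
The first right-hand side is at least $2+h^2\bar\lambda$ and equals $2+O(h^2)$. Hence $1+\omega\le\Lambda\le1+Ch$ and $|s|\le C$. We use the direction $(e,se)$.

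Take two states $z_0,z_0'\in S(\bar x)$ with $z_0'-z_0=t(e,se)$ and $t\ne0$. Along their trajectories, set
\[
y_k:=q_k'-q_k,\qquad \pi_k:=p_k'-p_k,\qquad J_k:=\int_0^1\nabla^2f(q_k+uy_k)\,\mathrm{d}u .
\]
Both trajectories stay within $2r$ of $\bar x$ up to time $D$. Therefore
\[
\|J_k-\bar J\|\le2r,\qquad \|J_{k+1}-J_k\|\le\ell_k+\ell_k' .
\]
We also have $F(p_k')-F(p_k)=\beta\pi_k+\xi_k$. Here $\xi_k=0$ in Example 2, and $|\xi_k|\le2(\ell_k+\ell_k')|\pi_k|$ in Example 1, by \eqref{eq:DF}. Subtracting the two copies of \eqref{eq:scheme} gives
\[
y_{k+1}=y_k+h\beta\pi_k+h\xi_k-\frac{h^2}{2}J_ky_k,\qquad h\pi_k=y_k-y_{k-1}-\frac{h^2}{2}J_ky_k .
\]
The second identity holds for $k\ge1$. By the choice of $s$, it also holds for $k=0$ if we put $y_{-1}:=y_0/(\Lambda\sqrt\beta)$ and replace $J_0$ with $\bar J$.

Eliminating $\pi_k$ shows that $\tilde y_k:=\beta^{-k/2}y_k$ satisfies the recursion of Lemma~\ref{lem:logconvex}, with
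\[
A_0=\frac{1+\beta}{\sqrt\beta}\Big(I-\frac{h^2}{2}\bar J\Big),\qquad A_k=\frac{1+\beta}{\sqrt\beta}\Big(I-\frac{h^2}{2}J_k\Big),\quad k\ge1 .
\]
We have $\tilde y_0=\Lambda\tilde y_{-1}$ and $A_0\tilde y_0=(\Lambda+\Lambda^{-1})\tilde y_0$. The remainders $\phi_k$ have two sources. Replacing $J_0$ with $\bar J$ in the first identity contributes $O(h^2r)$ to $\varepsilon_0$. The terms $\xi_k$ contribute $O(\ell_k+\ell_k')$ to $\varepsilon_k$, but only in Example 1, where $h=1/2$. In both examples, therefore,
\[
\sum_k\varepsilon_k+\sum_k\|A_{k+1}-A_k\|\le Ch^2r .
\]
This is at most $\omega^2/48$ when $c$ is small enough.

The restriction on $h$ ensures that $\beta\ge1-\omega/4$. Lemma~\ref{lem:logconvex} now gives
\[
|y_D|\ge\big(\sqrt\beta\,(1+\omega/2)\big)^D|t|\ge(1+\omega/8)^D|t|\ge e^{\omega D/16}|t| .
\]
Since $|y_D|\le4r\le1$, we conclude that $|z_0'-z_0|\le C|t|\le Ce^{-\omega D/16}$.
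\end{proof}

\section{Proof of Corollary~\ref{cor:morse}}\label{app:morse}
We first verify Assumption~\ref{ass:loj} for a $\mu$-Morse function. Let $|\nabla f(x)|\le\mu^2/8$. On the closed ball of radius $\mu/2$ about $x$, the map
\[
y\mapsto y-\nabla^2f(x)^{-1}\nabla f(y)
\]
is $1/2$-Lipschitz, and it moves the center by at most $|\nabla f(x)|/\mu\le\mu/8$. The ball therefore contains exactly one critical point $x^*$, and
\[
|x-x^*|\le\frac{2|\nabla f(x)|}{\mu}\le\frac\mu4 .
\]
By uniqueness, $x^*$ is a locally constant function of $x$. It is thus constant on each component $U$ of $\{|\nabla f|<\mu^2/8\}$. From \eqref{eq:trap},
\[
|f(x)-f(x^*)|\le\tfrac12|\nabla f(x)||x-x^*|+\tfrac1{12}|x-x^*|^3\le\frac{2}{\mu}|\nabla f(x)|^2 .
\]
Assumption~\ref{ass:loj} holds with $\gamma=\mu^2/8$, $A=2/\mu$, $\nu=0$, and $c_U=f(x^*)$. In particular, $M=O((1+\Delta)\mu^{-7})$.

Apply Proposition~\ref{prop:main} with $\epsilon=\mu^2/32$ and $\lambda=\mu/2$. With probability at least $1-\delta$, some state $z_k$ with $k<K$ is $(\epsilon,\lambda)$-stationary, where $K$ is as in the corollary. The Morse property forces $\nabla^2f(q_k)\succeq\mu I$. Let $x^*$ be the critical point associated with $q_k$, and let $B$ be the closed ball of radius $\mu/4$ about $x^*$. Then $q_k\in B$ and $\frac\mu2I\preceq\nabla^2f\preceq I$ on $B$, so $x^*$ is a local minimizer.

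A gradient step of unit step size maps $B$ into itself. Hence $|\nabla f|^2\le2(f-f(x^*))$ on $B$. Put $W_j:=V_j+f^*-f(x^*)$. Whenever $q_j\in B$, we obtain
\[
W_j\ge\tfrac{15}{16}\big(f(q_j)-f(x^*)\big)+\tfrac14|p_j|^2\ge\tfrac\mu5|q_j-x^*|^2+\tfrac14|p_j|^2 .
\]
Strong convexity gives $W_k\le\epsilon^2/\mu+\epsilon^2/2\le\mu^3/512$, and $W_j$ is nonincreasing. If $j\ge k$ and $q_j\in B$, it follows that $|q_j-x^*|\le\mu/10$ and $|p_j|\le\mu/10$. Then
\[
|q_{j+1}-q_j|\le\tfrac12|p_j|+\tfrac18|g_j|\le\frac{\mu}{10},
\]
so $q_{j+1}\in B$. By induction, the iterates never leave $B$. Finally, \eqref{eq:desc1} and \eqref{eq:grad1} give $g_j\to0$, and therefore $q_j\to x^*$. \qed

\end{document}
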